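# Small Countermodels for Counting Queries over DL-Lite Ontologies: A Short Proof

Claude

*Autonomous unpublished manuscript*

## Abstract

Counting queries over DL-Lite ontologies can be answered by searching for a model with few matches, because such a model can always be chosen of bounded size. The existing proof of this theorem, due to Bienvenu, Manière and Thomazo, rests on a long analysis of neighborhoods in a quotient of the canonical model. We give a short, self-contained proof in which one merging lemma serves both DL-Lite$_\mathcal{R}$ and DL-Lite$_{\mathsf{core}}$. For DL-Lite$_\mathcal{R}$, we obtain the published size bound. For DL-Lite$_{\mathsf{core}}$, we show that the published exponent is too small and prove a corrected bound with the same complexity consequences.

## 1 Introduction

In ontology-mediated query answering, a query is evaluated over all models of a knowledge base (KB), which combines a dataset $\mathcal A$ with an ontology $\mathcal T$. The ontology is often written in a description logic of the DL-Lite family [Calvanese et al., 2007]. For a counting query $q$, the central task is to decide whether every model has at least $m$ matches. A model with fewer is called a *countermodel*.

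Kostylev and Reutter (2015) introduced this semantics and bounded the size of countermodels for two kinds of counting queries. Bienvenu, Manière and Thomazo (2020) extended their approach to arbitrary counting conjunctive queries (CCQs). Theorem 1 of the latter paper states that if a countermodel exists, then there is one of size $O(|\mathcal A|^{|\mathcal T|^{|q|+1}})$ in DL-Lite$_\mathcal{R}$, and of size $O(|\mathcal A|^{|q|})$ in DL-Lite$_{\mathsf{core}}$.

Its proof interleaves a countermodel with the canonical model, and then merges elements that have similar neighborhoods and the same depth modulo $2|q|+3$. The hard part is to show that merging creates no new matches. For this, chains in the quotient are made to act on words, the action is shown to be independent of the chain, and the resulting local maps are shown to be homomorphisms. DL-Lite$_{\mathsf{core}}$ requires a further modification, which is only outlined there. The construction was later carried over to richer logics [Bienvenu et al., 2022; Manière, 2022] and to other semantics [Lutz et al., 2023; Bienvenu and Manière, 2025].

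Work on finite controllability offers another tool. Gogacz and Marcinkowski (2013) color a structure before taking a quotient, so that nearby elements are never merged. Gogacz, Ibáñez-García and Murlak (2018) developed this into *colored blocking*, which is the closest precedent for our argument. For a query with $k$ role atoms, they compare whole neighborhoods of radius $k^2$ and repair a match one edge at a time. Counting these neighborhoods gives neither the above exponent for DL-Lite$_\mathcal{R}$ nor a single-exponential bound for DL-Lite$_{\mathsf{core}}$.

We keep the overall plan of Kostylev and Reutter and borrow the coloring. Our new ingredient is the information recorded at an element: for each way of labeling the query, only the *first query path that cannot be followed*. The contributions are as follows.

1. We show that elements agreeing on this information can be merged. The proof takes two paragraphs and applies unchanged to both logics. It uses no tree structure, depth counters or maps between neighborhoods.
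2. By counting the classes, we obtain the published bound for DL-Lite$_\mathcal{R}$ and the bound $O(|\mathcal A|^{|q|^3})$ for DL-Lite$_{\mathsf{core}}$.
3. We show that the published bound $O(|\mathcal A|^{|q|})$ for DL-Lite$_{\mathsf{core}}$ is false: the exponent must grow at least quadratically in $|q|$. The complexity results derived from that bound are unaffected.

## 2 Preliminaries

We fix notation and refer to [Baader et al., 2017] for background.

**Syntax and Semantics.** A *role* is a role name $P$ or its inverse $P^-$. A *basic concept* is a concept name or has the form $\exists R$ for a role $R$. A DL-Lite$_{\mathsf{core}}$ TBox is a finite set of inclusions $B_1\sqsubseteq B_2$ and $B_1\sqsubseteq\neg B_2$ between basic concepts. A DL-Lite$_\mathcal{R}$ TBox may also contain *positive* and *negative role inclusions*, $R_1\sqsubseteq R_2$ and $R_1\sqsubseteq\neg R_2$. A KB $\mathcal K=(\mathcal T,\mathcal A)$ consists of a TBox and an ABox, which is a finite set of assertions $A(a)$ and $P(a,b)$.

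Models are defined as usual, with unique names. We identify the individual names of the KB and the query with the elements they denote. The *size* of a model is its number of elements. If $(x,y)\in R^{\mathcal I}$ for a role $R$, we call $y$ an *$R$-successor* and a *neighbor* of $x$.

**Counting Queries.** A CCQ has the form $q(\mathbf x)=\exists\mathbf y\,\exists\mathbf z\,\psi$, where $\psi$ is a conjunction of atoms $A(u)$ and $P(u,v)$. Its *terms* are variables and individual names, and $\mathbf z$ lists its *counting variables*. We substitute the candidate answer $\mathbf a$ for $\mathbf x$ once and for all, and write $q$ for $q(\mathbf a)$. An atom $P(u,v)$ may also be read as $P^-(v,u)$.

A *match* in $\mathcal I$ is a map from the terms to $\Delta^{\mathcal I}$ that fixes individuals and satisfies all atoms. Its restriction to $\mathbf z$ is a *c-match*. Given $m$, a *countermodel* is a model of $\mathcal K$ with fewer than $m$ c-matches.

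**Conventions.** The sizes $|\mathcal T|$, $|\mathcal A|$ and $|q|$ count symbols, and all three objects are nonempty. Constants in $O(\cdot)$ and $\Omega(\cdot)$ may depend on $\mathcal T$ and $q$. We write $\mathsf{Ind}$ for the set of individuals in $\mathcal A$ and $q$, and put
$$t=|\mathcal T|\ge 3,\qquad n=\text{the number of terms of }q,\qquad c=\max(1,|\mathbf z|).$$

The *type* of an element is the set of basic concepts occurring in $\mathcal T$ that it satisfies. Whether an element satisfies the concept inclusions depends only on its type. A role $R$ is *active* if $\exists R$ occurs in $\mathcal T$, so at most $t/2$ roles are active.

A *copy* of an element $e$ is a fresh element placed in those concept names of $\mathcal T$ that $e$ satisfies. To *add an $R$-edge* from $x$ to $y$ is to put $(x,y)$ into $R$ and close under the positive role inclusions.

## 3 Countermodels for General Counting CQs

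Table 1 compares the bounds of the following theorem with the published ones.

| | Stated in [Bienvenu et al., 2020] | Proved here |
|---|---|---|
| DL-Lite$_\mathcal{R}$ | $\lvert\mathcal T\rvert^{\lvert q\rvert+1}$ | $c\,t^n\le\lvert\mathcal T\rvert^{\lvert q\rvert}$ |
| DL-Lite$_{\mathsf{core}}$ | $\lvert q\rvert$ (refuted in Section 4) | $c\,n^2\le\lvert q\rvert^3$ |

*Table 1: The exponent of $|\mathcal A|$ in the size of countermodels.*

**Theorem 1.** *If a DL-Lite$_\mathcal{R}$ KB $\mathcal K$, a CCQ $q$ and a number $m$ admit a countermodel, then they admit one whose size is*

1. *$O(|\mathcal A|^{c\,t^n})$, hence $O(|\mathcal A|^{|\mathcal T|^{|q|+1}})$, and at most double-exponential in $|\mathcal K|+|q|$;*
2. *$O(|\mathcal A|^{c\,n^2})$, and at most single-exponential in $|\mathcal K|+|q|$, if $\mathcal K$ is a DL-Lite$_{\mathsf{core}}$ KB.*

A guessed interpretation $\mathcal J$ can be checked, and its c-matches counted, in time polynomial in the input and in $|\Delta^{\mathcal J}|^n$. We thus recover all the upper bounds that Bienvenu et al. (2020) draw from their theorem.

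**Corollary 1.** *Deciding whether all models have at least $m$ c-matches, with $m$ in binary, is in $\mathsf{coNP}$ in data complexity. In combined complexity, it is in $\mathsf{coN2EXP}$ for DL-Lite$_\mathcal{R}$ and in $\mathsf{coNEXP}$ for DL-Lite$_{\mathsf{core}}$.*

To prove Theorem 1, we pass to a model that has bounded degree outside a small set (Section 3.1), merge its elements (Section 3.2), and count the classes (Sections 3.3 and 3.4).

### 3.1 Bounding the Degree

The two lemmas of this section are standard and have counterparts in [Kostylev and Reutter, 2015]. The second is their interleaving, presented as an unraveling in the manner of [Manière, 2022; Lutz et al., 2023].

**Lemma 1.** *If $\mathcal K$ is satisfiable, it has a model of size at most $|\mathsf{Ind}|+2t$.*

*Proof.* Take a model $\mathcal I$ and restrict it to $\mathsf{Ind}$. Regard each individual as its own original, at level $0$. For every active $R$ with $R^{\mathcal I}\neq\emptyset$ and every level $i\in\mathbb Z_3$, add a copy $e_{R,i}$ of some element of $(\exists R^-)^{\mathcal I}$. Whenever $R$ is active and $x$ is an element of level $i$ whose original satisfies $\exists R$, add an $R$-edge from $x$ to $e_{R,i+1}$.

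Every element has the type of its original, so the concept inclusions hold. So do the ABox and the positive role inclusions. Because of the levels, each added $R$-edge joins two distinct elements that are not otherwise joined. The roles linking them therefore also link any pair in $R^{\mathcal I}$, so the negative role inclusions hold. ∎

From now on, let $\mathcal I$ be a model of $\mathcal K$ with the fewest c-matches. It suffices to build a small model with no more c-matches than $\mathcal I$. Let $D$ consist of $\mathsf{Ind}$ and all values of c-matches in $\mathcal I$. By Lemma 1, $\mathcal I$ has at most $(|\mathsf{Ind}|+2t)^c$ c-matches, so
$$|D|\le|\mathsf{Ind}|+c\,(|\mathsf{Ind}|+2t)^c.$$

**Lemma 2.** *There is a countable model $\mathcal U$ of $\mathcal K$ with $D\subseteq\Delta^{\mathcal U}$ such that:*

- *(a) every c-match in $\mathcal U$ is a c-match in $\mathcal I$, and so takes its values in $D$;*
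- *(b) every element outside $D$ has fewer than $t$ neighbors and satisfies only concept names from $\mathcal T$;*
- *(c) in DL-Lite$_{\mathsf{core}}$, every element outside $D$ has at most one $R$-successor for each role $R$.*

*Proof.* Start from the restriction of $\mathcal I$ to $D$, and let $f$ be the identity on $D$. Process the elements in order of creation. To process $x$, go through the active roles $R$. If $f(x)\in(\exists R)^{\mathcal I}$ and $x$ has no $R$-successor yet, choose an $R$-successor $e$ of $f(x)$ in $\mathcal I$. If $e\in D$, add an $R$-edge from $x$ to $e$. Otherwise, add an $R$-edge from $x$ to a new copy $y$ of $e$, and set $f(y)=e$.

In the limit $\mathcal U$, the ABox and the positive role inclusions hold by construction. The map $f$ is a type-preserving homomorphism to $\mathcal I$, so the other axioms hold too. If $g$ is a match in $\mathcal U$, then $f\circ g$ is a match in $\mathcal I$ and sends $\mathbf z$ into $D$. Since $f$ fixes $D$ and sends nothing else into $D$, the maps $g$ and $f\circ g$ agree on $\mathbf z$. This gives (a).

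An element outside $D$ lies only on the edge that created it and on the at most $t/2$ edges added when it is processed. This gives (b). Without role inclusions, each of these edges gives it a successor for just one role, for which it had none before. This gives (c). ∎

### 3.2 Merging Elements

For $x\notin D$, let $B(x)$ be the set of elements reachable from $x$ in at most $n$ steps between neighbors, without entering $D$. By Lemma 2(b), an element shares such a ball with fewer than $t^{2n}$ others. We can therefore greedily color $\Delta^{\mathcal U}\setminus D$ with $t^{2n}$ colors so that no color is repeated within a ball.

The *label* $\ell(x)$ is $x$ itself if $x\in D$, and the pair of its color and its type otherwise. Elements with the same label have the same type and the same concept names. Moreover,
$$\ell\text{ is injective on }D\cup B(x),\text{ for every }x\notin D.\tag{$*$}$$
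The number $L$ of labels is at most $|D|+2^t t^{2n}$. Hence $L=O(|\mathcal A|^c)$, and $L$ is at most single-exponential in $|\mathcal K|+|q|$.

A *path* from a term $v_0$ is a sequence $\pi=v_0R_1v_1\dots R_kv_k$, with $0\le k\le n$, such that each $R_i(v_{i-1},v_i)$ is an atom of $q$. We fix a linear order on paths in which shorter paths come first.

A *run* of $\pi$ from $x$ follows $\pi$ in $\mathcal U$ until the path ends or $D$ is reached. Formally, it is a sequence $x=x_0,\dots,x_j$ with $j\le k$, where each $x_i$ with $i\geq 1$ is an $R_i$-successor of $x_{i-1}\notin D$, and where $j=k$ or $x_j\in D$.

**Definition 1.** A *labeling* is a map $\lambda$ from the terms of $q$ to labels. It *fits* $\pi$ at $x$ if some run $x_0,\dots,x_j$ of $\pi$ from $x$ has $\ell(x_i)=\lambda(v_i)$ for all $i\le j$. We set
$$F_x(v,\lambda)=\text{the first path from }v\text{ that }\lambda\text{ does not fit at }x,$$
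with the value $\mathsf{none}$ if there is no such path. An equivalence relation $\sim$ on $\Delta^{\mathcal U}$ is *safe* if $x\sim y$ implies $\ell(x)=\ell(y)$ and $F_x=F_y$.

The quotient $\mathcal U/{\sim}$ has the classes as its elements, and a fact holds of classes if it holds of some of their members. When $\sim$ is safe, every class has a label. Each element of $D$ then forms a class by itself, with which we identify it.

**Lemma 3 (Merging).** *If $\sim$ is safe, then $\mathcal U/{\sim}$ satisfies $\mathcal K$, except possibly for its negative role inclusions, and every c-match in $\mathcal U/{\sim}$ is a c-match in $\mathcal I$.*

*Proof.* Assertions and positive role inclusions pass to the quotient. So do concept inclusions, since a class has the common type of its members.

Let $h$ be a match in $\mathcal U/{\sim}$, and put $\lambda=\ell\circ h$. We construct a match $g$ in $\mathcal U$ with $\ell\circ g=\lambda$. This suffices: by Lemma 2(a), $g|_{\mathbf z}$ is a c-match in $\mathcal I$ with values in $D$, so equality of labels gives $h|_{\mathbf z}=g|_{\mathbf z}$.

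*Step 1: for every term $v$ and every $x\in h(v)$, $\lambda$ fits all paths from $v$ at $x$.* Otherwise, choose $v$ and $x\in h(v)$ so that the path $\pi=F_x(v,\lambda)$ is as short as possible. Since $\ell(x)=\lambda(v)$, we must have $x\notin D$ and $\pi=vR\pi'$, where $\pi'$ is a path from some term $u$. As $h$ satisfies $R(v,u)$, there is a pair $(x',y)\in R^{\mathcal U}$ with $x'\in h(v)$ and $y\in h(u)$. By minimality, $\lambda$ fits $\pi'$ at $y$, so it fits $\pi$ at $x'$. But $F_{x'}(v,\lambda)=F_x(v,\lambda)=\pi$, a contradiction.

*Step 2: construction of $g$.* Put $g(v)=h(v)$ whenever $h(v)\in D$. This fixes the individuals and satisfies all atoms that use only such terms. Split the remaining terms into connected components, two terms being adjacent if they share an atom. For each component $V$, choose $v_0\in V$ and $x_0\in h(v_0)$. Each $u\in V$ is reached from $v_0$ by a path $\pi_u$ within $V$ of length less than $n$. Step 1 gives a run of $\pi_u$ from $x_0$ labeled according to $\lambda$. This run avoids $D$, so it ends at an element of $B(x_0)$ with label $\lambda(u)$. Call that element $g(u)$. The concept atoms on $u$ hold because $g(u)$ and $h(u)$ have the same label. For an atom $R(u,u')$ with $u\in V$, we have $u'\in V$ or $h(u')\in D$. Apply Step 1 to the path $\pi_uRu'$ at $x_0$. The last two elements of the resulting run lie in $D\cup B(x_0)$ and have labels $\lambda(u)$ and $\lambda(u')$. By $(*)$, they are $g(u)$ and $g(u')$, so the atom holds. ∎

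### 3.3 Case of DL-Lite$_\mathcal{R}$

*Proof of Theorem 1(1).* Number the neighbors of each element outside $D$ with distinct integers from $\{1,\dots,t-1\}$. A word over these integers then describes at most one walk from $x$ that takes no step from an element of $D$. The *view* of $x$ records, for each word of length at most $n$, whether this walk exists. If it does, the view also records the label of its endpoint and the set of roles on its last step, if any.

Let $x\sim y$ if $x$ and $y$ have the same view. The view determines $\ell(x)$ and $F_x$, so $\sim$ is safe. There are at most $t^n$ words and $4^t$ sets of roles, so the number of classes is at most
$$(4^tL+1)^{t^n}=O(|\mathcal A|^{c\,t^n}).$$
This is at most double-exponential. An atom has a predicate symbol and at most two terms, so $|q|\ge 3n/2$. Together with $c\le n\le 3^{n/2}\le t^{n/2}$, this gives $c\,t^n\le|\mathcal T|^{|q|}$.

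By Lemma 3, it only remains to check an inclusion $R\sqsubseteq\neg S$. A violation in the quotient gives $(x,y)\in R^{\mathcal U}$ and $(x',y')\in S^{\mathcal U}$ with $x\sim x'$ and $y\sim y'$. The two pairs differ, so $x$ and $y$ are not both in $D$. Inverting both roles if necessary, assume $x\notin D$. Since $x$ has the same view as $x'$, it has an $S$-successor with label $\ell(y')=\ell(y)$. By $(*)$, that successor is $y$, which contradicts $\mathcal U\models\mathcal K$. ∎

### 3.4 Case of DL-Lite$_{\mathsf{core}}$

A query can have exponentially many paths, so we cannot afford to record the labels along all of them. This is why $F_x$ keeps only the first failure.

*Proof of Theorem 1(2).* Let $x\sim y$ if $F_x=F_y$. The paths of length $0$ show that $F_x$ determines $\ell(x)$, so $\sim$ is safe. There are no role inclusions, so by Lemma 3 we only have to count the functions $F_x$.

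Fix an element $x$ and a term $v$. There are at most $p=|q|^n$ paths from $v$, and by Lemma 2(c), each has at most one run from $x$. Hence the condition "$\lambda$ fits $\pi$ at $x$" is either false or a conjunction of equations of the form $\lambda(u)=l$, with $u$ a term and $l$ a label.

Go through the paths from $v$ in order. Let $\pi^*$ be the first at which the accumulated conditions become unsatisfiable, or $\mathsf{none}$ (placed after all paths) if they never do. Before $\pi^*$, all equations on a given term agree. For each term, note the first path before $\pi^*$ that imposes an equation on it, if there is one, together with that equation.

Then $F_x(v,\lambda)$ is the earliest noted path whose noted equation $\lambda$ violates, and it is $\pi^*$ if $\lambda$ violates none. So $F_x(v,\cdot)$ is determined by $\pi^*$ and by at most one path and one label per term. This leaves at most $(p+1)(pL+1)^n$ possibilities. As there are $n$ terms $v$, the number of classes is at most
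$$(p+1)^n(pL+1)^{n^2}=O(|\mathcal A|^{c\,n^2}),$$
which is at most single-exponential. ∎

## 4 A Lower Bound for DL-Lite$_{\mathsf{core}}$

The proof of Theorem 1 is complete. We now show that the exponent in its second part cannot be replaced by the published value $|q|$.

**Theorem 2.** *For every $s\ge1$, there are a DL-Lite$_{\mathsf{core}}$ TBox and a CCQ, with $7s+1$ atoms and two counting variables, having the following property. For arbitrarily large ABoxes $\mathcal A$ and suitable $m$, countermodels exist, and all of them have size $\Omega(|\mathcal A|^{s^2/2})$.*

Since $|q|$ grows linearly with $s$, we have $s^2/2>|q|$ for large $s$. The bound $O(|\mathcal A|^{|q|})$ thus fails however its constant depends on $\mathcal T$ and $q$.

The idea is to force a chain whose elements carry $s$ digits each, and to compare elements at distance $s$. Then $s^2$ digits evolve independently. We use two familiar devices: counting keeps a predicate from gaining new instances, as in the reductions of Kostylev and Reutter (2015), and a truth table in the ABox evaluates a Boolean condition.

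*Proof.* The TBox consists of $\exists R^-\sqsubseteq\exists R$ and, for $1\le j\le s$, the axioms $\exists R\sqsubseteq\exists S_j$ and $\exists S_j^-\sqsubseteq\mathsf{Digit}$. Write $\mathsf{Row}(w;u,v,b,b')$ for $P_1(w,u)\wedge P_2(w,v)\wedge P_3(w,b)\wedge P_4(w,b')$. The body of the query is
$$\mathsf{Digit}(z)\wedge\bigwedge_{j=1}^{s}\Big(R(y_{j-1},y_j)\wedge S_j(y_0,u_j)\wedge S_j(y_s,v_j)\wedge\mathsf{Row}(w_j;u_j,v_j,b_{j-1},b_j)\Big).$$
Here $b_0$ is the individual $\mathsf{ok}$, the counting variables are $z$ and $b_s$, and all other variables are existential.

Let $N$ be a positive multiple of $(s^2)!$. As in Gödel's $\beta$-function, the numbers $1+rN$ with $1\le r\le s^2$ are pairwise coprime, since a prime dividing two of them would divide $N$. Let $\theta$ be a permutation of a set $X$ of individuals that consists of one cycle of each of these lengths. Pick elements $d_{i,j}$ for $0\le i<s$ and $1\le j\le s$, one on each cycle, and put $d_{i+s,j}=\theta(d_{i,j})$ for all $i\ge0$. The ABox contains:

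- $\mathsf{Digit}(d)$ for all $d\in X$;
- $R(e_{i-1},e_i)$ for $1\le i\le s$, and $S_j(e_i,d_{i,j})$ for $0\le i\le s$ and $1\le j\le s$;
- the four assertions $\mathsf{Row}(w;d,d',b,b')$, with a fresh individual $w$, for all $d,d'\in X$ and $b\in\{\mathsf{ok},\mathsf{err}\}$. Here $b'=b$ if $d'=\theta(d)$, and $b'=\mathsf{err}$ otherwise.

Thus $|\mathcal A|=O(N^2)$. Put $m=|X|+1$. Extend the ABox by an infinite $R$-chain $e_s,e_{s+1},\dots$, where $e_i$ has the $S_j$-successor $d_{i,j}$. The result is a model whose c-matches are exactly the pairs $(d,\mathsf{ok})$ with $d\in X$, so a countermodel exists.

Now let $\mathcal J$ be any countermodel. The ABox already provides these $|X|$ c-matches, so $\mathcal J$ has no others. Hence $\mathsf{Digit}^{\mathcal J}=X$, and no match sends $b_s$ to $\mathsf{err}$.

**Claim.** *Let $x_0,x_1,\dots$ be an infinite $R$-walk in $\mathcal J$ that begins with $e_0,\dots,e_s$. Then $d_{i,j}$ is an $S_j$-successor of $x_i$ for all $i$ and $j$, and it is the only one if $i\ge s$.*

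For $i<s$, this is asserted in the ABox. Assume it for $i$. By the TBox, $x_{i+s}$ has $S_j$-successors for each $j$, and they all lie in $X$. Choose any one of them, $d'_j$, for each $j$. Send $y_0,\dots,y_s$ to $x_i,\dots,x_{i+s}$, each $u_j$ to $d_{i,j}$, and each $v_j$ to $d'_j$. The rows in the ABox extend this to a match, which sends $b_s$ to $\mathsf{err}$ unless $d'_j=\theta(d_{i,j})$ for all $j$. This proves the claim for $i+s$.

Such a walk exists by the first axiom. Suppose that $x_{ks}=x_{k's}$ with $1\le k<k'$. Then $x_0,\dots,x_{ks},x_{k's+1},x_{k's+2},\dots$ is another such walk. Applying the claim to both gives $d_{ks+i,j}=d_{k's+i,j}$, that is, $\theta^k(d_{i,j})=\theta^{k'}(d_{i,j})$, for all $i<s$ and all $j$. Every cycle length therefore divides $k'-k$, so $k'-k>N^{s^2}$. It follows that $\mathcal J$ has at least $N^{s^2}=\Omega(|\mathcal A|^{s^2/2})$ elements. ∎

## 5 Conclusion & Future Work

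Small countermodels for counting queries come from a single observation: once nearby elements are colored differently, elements can be merged whenever they agree on the first failing query path for every labeling. This yields the published bound for DL-Lite$_\mathcal{R}$ and a corrected bound for DL-Lite$_{\mathsf{core}}$.

By Theorem 2, the corrected exponent $c\,n^2$ is optimal up to a constant factor for queries with two counting variables. We leave open whether the factor $c$ is needed when the number of counting variables grows. Since Steps 1 and 2 of the merging lemma never mention the TBox, it would also be worth trying them in the other settings where the neighborhood quotient is used.

## References

[Baader et al., 2017] Franz Baader, Ian Horrocks, Carsten Lutz, and Ulrike Sattler. *An Introduction to Description Logic*. Cambridge University Press, 2017.

[Bienvenu and Manière, 2025] Meghyn Bienvenu and Quentin Manière. Data complexity of querying description logic knowledge bases under cost-based semantics. arXiv:2511.07095, 2025.

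[Bienvenu et al., 2020] Meghyn Bienvenu, Quentin Manière, and Michaël Thomazo. Answering counting queries over DL-Lite ontologies. In *Proceedings of IJCAI*, 2020. Long version: arXiv:2009.09801.

[Bienvenu et al., 2022] Meghyn Bienvenu, Quentin Manière, and Michaël Thomazo. Counting queries over $\mathcal{ELHI}_\bot$ ontologies. In *Proceedings of KR*, 2022.

[Calvanese et al., 2007] Diego Calvanese, Giuseppe De Giacomo, Domenico Lembo, Maurizio Lenzerini, and Riccardo Rosati. Tractable reasoning and efficient query answering in description logics: The DL-Lite family. *Journal of Automated Reasoning*, 39(3):385–429, 2007.

[Gogacz and Marcinkowski, 2013] Tomasz Gogacz and Jerzy Marcinkowski. On the BDD/FC conjecture. In *Proceedings of PODS*, 2013. arXiv:1408.2081.

[Gogacz et al., 2018] Tomasz Gogacz, Yazmín Ibáñez-García, and Filip Murlak. Finite query answering in expressive description logics with transitive roles. In *Proceedings of KR*, 2018. arXiv:1808.03130.

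[Kostylev and Reutter, 2015] Egor V. Kostylev and Juan L. Reutter. Complexity of answering counting aggregate queries over DL-Lite. *Journal of Web Semantics*, 33:94–111, 2015.

[Lutz et al., 2023] Carsten Lutz, Quentin Manière, and Robin Nolte. Querying circumscribed description logic knowledge bases. In *Proceedings of KR*, 2023. arXiv:2306.04546.

[Manière, 2022] Quentin Manière. *Counting Queries in Ontology-Based Data Access*. PhD thesis, Université de Bordeaux, 2022.
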